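\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dist}{d}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\Kb}{\mathbb{K}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\qf}{\mathfrak{q}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}

\title[Gromov hyperbolicity from contracting projections]{Gromov hyperbolicity of intrinsic metrics from contracting projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
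Wang and Zimmer proved that a metric which expands at a definite rate near the boundary is Gromov hyperbolic. We give a short proof which checks directly that geodesic triangles are slim. It rests on a geometric series and the intermediate value theorem, and uses no result about hyperbolic spaces. We also give short proofs of both directions of their characterization of the convex domains with Gromov hyperbolic generalized quasi-hyperbolic metric, and of its smooth version.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Several intrinsic metrics on domains are known to be Gromov hyperbolic under suitable conditions on the boundary. These include
\begin{itemize}
\item the Hilbert metric, on a class of convex domains identified by Benoist~\cite{Ben};
\item the Kobayashi metric, on strongly pseudoconvex domains by Balogh--Bonk~\cite{BB} and on convex domains of finite type by Zimmer~\cite{Z16};
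\item the minimal metric, on strongly minimally convex domains by Fiacchi~\cite{Fia}.
\end{itemize}
Wang--Zimmer~\cite{WZ} traced these examples to one expansion property, and showed that on convex domains expansion is also necessary. The purpose of this paper is to simplify the proofs of both facts.

\subsection{Expanding metrics}
The first result is \cite[Theorem 1.1]{WZ}; the terminology is explained in Section~\ref{sec:prelim}. We also prove its version for Lipschitz collars.

\begin{theorem}[Wang--Zimmer, see Theorem~\ref{thm:collar}]\label{thm:main}
Let $M$ be a compact connected manifold and $\norm{\cdot}$ a strongly integrable pseudo-metric on $M\times(0,1]$. Let $C_1,C_2,C_3,\lambda>0$, and assume that for all $p\in M$, $v\in T_pM$ and $0<s\le t\le 1$,
\begin{enumerate}[label=(\alph*)]
\item $1/(C_1t)\le \norm{(0,\partial_t)}_{(p,t)}\le C_1/t$,
\item $\norm{(v,0)}_{(p,t)}+\norm{(0,\partial_t)}_{(p,t)}\le C_2\norm{(v,\partial_t)}_{(p,t)}$,
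\item $\norm{(v,0)}_{(p,s)}\ge C_3(t/s)^\lambda\norm{(v,0)}_{(p,t)}$.
\end{enumerate}
Then the integrated distance is Gromov hyperbolic.
\end{theorem}

The proof in~\cite{WZ} approximates loops by horizontal and vertical pieces and fills them by induction. It then appeals to the isoperimetric characterization of hyperbolicity and to quasi-isometry invariance. Guo--Wang~\cite[Section 2]{GW} recently found a shorter route, for continuous metrics on Lipschitz domains. They show that a conformal deformation is a uniform space, and then appeal to the theorem of Bonk--Heinonen--Koskela~\cite[Theorem 3.6]{BHK} and to biLipschitz invariance. In both proofs the step that produces slim triangles is a quoted theorem. In related work, Sarkar~\cite{Sar} gave a Hardy-type criterion for collar metrics, and Kangasniemi--Kline--Shanmugalingam--Speight~\cite{KKSS} treated warped products by computing Gromov products.

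Our proof keeps the given distance and quotes only the existence of geodesics in proper length spaces. Call $h=-\log t$ the height. We show that height grows linearly along a geodesic as one moves away from its lowest point. By a geometric series, a geodesic lying above a level therefore has bounded projection to that level. The intermediate value theorem then selects one level at which slimness can be read off.

Two ingredients have clear precedents. Shortening a path by pushing it to a lower level is a standard device for augmented trees~\cite{Kai}, combinatorial horoballs~\cite{GM} and groups with confining automorphisms~\cite{CCMT}, and the projections to levels appear in~\cite{WZ,GW}. The linear growth of height is a form of the cone condition for quasi-hyperbolic geodesics~\cite{GO,BHK}.

\subsection{Convex domains}
Let $\Kb\in\{\Rb,\Cb\}$, let $\Omega\subset\Kb^n$ be a bounded convex domain, and let $1\le k\le n$. For $z\in\Omega$ and $V\in\Gr_k(\Kb^n)$, write $\rho(z,V)$ for the Euclidean distance from $z$ to $(z+V)\cap\partial\Omega$. The \emph{generalized $k$-quasi-hyperbolic metric} of~\cite{WZ} is
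$$
\qf^{(k)}(z;v)=\frac{\abs{v}}{\sup\{\rho(z,V): v\in V\in\Gr_k(\Kb^n)\}},
$$
and $\dist^{(k)}$ denotes its integrated distance. For $(\Kb,k)=(\Rb,1)$, $(\Cb,1)$ and $(\Rb,2)$ it is biLipschitz to the Hilbert, Kobayashi and (if $n\geq3$) minimal metric respectively \cite[Example 1.4]{WZ}. The next two results are \cite[Theorems 1.5 and 1.6]{WZ}.

\begin{theorem}[Wang--Zimmer, see Theorems~\ref{thm:suff} and~\ref{thm:nec}]\label{thm:convex}
Choose $p\in\Omega$ and put $x_t=(1-t)x+tp$. Then $\dist^{(k)}$ is Gromov hyperbolic if and only if there are $C,\lambda>0$ with
\begin{equation}\label{eq:E}\tag{E}
\rho(x_s,V)\le C(s/t)^\lambda\rho(x_t,V)
\end{equation}
for all $x\in\partial\Omega$, $V\in\Gr_k(\Kb^n)$ and $0<s<t\le1$.
\end{theorem}

\begin{theorem}[Wang--Zimmer, see Section~\ref{sec:smooth}]\label{thm:smooth}
If $\partial\Omega$ is smooth, then $\dist^{(k)}$ is Gromov hyperbolic exactly when the orders of contact of $\Kb$-affine $k$-planes with $\partial\Omega$ are bounded.
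\end{theorem}

For sufficiency in Theorem~\ref{thm:convex} we use homotheties as projections. Their derivatives are scalar, so the normal--tangential splitting of \cite[Sections 4--6]{WZ}, on which~\cite{GW} also relies, is not needed. For necessity, a single slim triangle replaces the two arguments by contradiction in \cite[Section 8]{WZ}. Extensions to $\Cb$-convex domains can be found in~\cite{Sar}.

\subsection{Outline of paper}
Section~\ref{sec:slim} contains the main argument, and Section~\ref{sec:collar} deduces Theorem~\ref{thm:main} from it. Sections~\ref{sec:estimates} to~\ref{sec:nec} prove Theorem~\ref{thm:convex} and are independent of Section~\ref{sec:collar}. Section~\ref{sec:smooth} treats smooth domains.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
The Euclidean norm is $\abs{\cdot}$, and $\Gr_k(\Kb^n)$ is the set of $k$-dimensional $\Kb$-linear subspaces. The symbols $\lesssim$ and $\asymp$ hide positive constants that do not depend on the points, vectors, subspaces, or scales involved.

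\subsection{Pseudo-metrics}
A \emph{pseudo-metric} on a connected manifold is a nonnegative function $\norm{\cdot}$ on tangent vectors which satisfies $\norm{tv}=\abs{t}\norm{v}$ for real $t$ and is locally comparable to the Euclidean norm in charts. Neither continuity nor a triangle inequality is assumed. It is \emph{strongly integrable} if $L(\gamma)=\int\norm{\gamma'}$ exists for each absolutely continuous curve $\gamma$ on a compact interval. The \emph{integrated distance} $\dist(z,w)$ is the infimum of $L(\gamma)$ over such curves from $z$ to $w$. It is a length metric inducing the manifold topology.

\subsection{Gromov hyperbolic spaces}
A triangle is \emph{$\delta$-slim} if each side lies in the closed $\delta$-neighborhood of the other two. A proper geodesic space is \emph{Gromov hyperbolic} if all its geodesic triangles are $\delta$-slim for one $\delta$. We quote two textbook facts; the second is used only in Section~\ref{sec:nec}.
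\begin{itemize}
\item \emph{Hopf--Rinow} \cite[I.3.7]{BH}. A proper length space is geodesic.
\item \emph{Morse lemma} \cite[III.H.1.7]{BH}. In a geodesic space with $\delta$-slim triangles, an $A$-biLipschitz path and a geodesic with the same endpoints are at Hausdorff distance bounded in terms of $A$ and $\delta$.
\end{itemize}

\section{Slim triangles from contracting projections}\label{sec:slim}

This section takes place in an arbitrary geodesic space.

\begin{theorem}\label{thm:slim}
Let $(X,\dist)$ be a geodesic space, $h:X\to\Rb$ a continuous function, and $A,\lambda>0$. Assume that for each $r\in\Rb$ there is a map $\pi_r:\{h\ge r\}\to X$ such that, for all $z,w\in\{h\ge r\}$,
\begin{enumerate}[label=(\roman*)]
\item $\dist(z,\pi_rz)\le A(h(z)-r+1)$,
\item $\dist(\pi_rz,\pi_rw)\le Ae^{-\lambda(h(z)-r)}$ whenever $\dist(z,w)\le1$.
\end{enumerate}
Then geodesic triangles in $X$ are $\delta$-slim, with $\delta$ depending only on $A$ and $\lambda$.
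\end{theorem}

The key is a bounded geodesic image property, to borrow a term from~\cite{MM}.

\begin{lemma}\label{lem:image}
There is $D=D(A,\lambda)$ such that $\dist(\pi_rz,\pi_rw)\le 2D$ whenever $z$ and $w$ are joined by a geodesic contained in $\{h\ge r\}$.
\end{lemma}

\begin{proof}
Cut the geodesic at a point where $h$ is least. It is enough to obtain the bound $D$ for a unit speed geodesic $\gamma:[0,S]\to X$ on which $h$ is least at $\gamma(0)$. Put $m=h(\gamma(0))$. For any $r\le m$ and $s\le S$, applying (ii) in steps of length at most one gives
\begin{equation}\label{eq:sum}
\dist(\pi_r\gamma(0),\pi_r\gamma(s))\le A\sum_{j=0}^{\lfloor s\rfloor}e^{-\lambda(h(\gamma(j))-r)}.
\end{equation}
We use this twice. First take $r=m-T$, where $T\geq0$ is fixed with $Ae^{-\lambda T}\le1/2$. The right side is then at most $(s+1)/2$, so (i) gives
$$
s=\dist(\gamma(0),\gamma(s))\le A(T+1)+\frac{s+1}{2}+A\big(h(\gamma(s))-m+T+1\big).
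$$
With $B=4A(T+1)+1$, this reads
$$
h(\gamma(s))\ge m+\frac{s-B}{2A}\qquad(0\le s\le S).
$$
Now let $r\le m$ be arbitrary and substitute this bound into~\eqref{eq:sum}:
\[
\dist(\pi_r\gamma(0),\pi_r\gamma(S))\le A\sum_{j=0}^\infty e^{-\lambda(j-B)/(2A)}=:D. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slim}]
Let $u$ be a point on the side $[x,y]$ of a geodesic triangle with vertices $x,y,z$. Divide the perimeter into the three arcs
$$
\alpha_1=[x,u],\qquad \alpha_2=[u,y],\qquad \alpha_3=[y,z]\cup[z,x].
$$
Let $r$ be the largest of the three numbers $\min_{\alpha_i}h$, say $r=\min_{\alpha_l}h=h(v_l)$ with $v_l\in\alpha_l$. Each other arc $\alpha_i$ shares an endpoint with $\alpha_l$, and $h\ge r$ there. Follow $\alpha_i$ from that endpoint to the first point $v_i$ with $h(v_i)=r$. Such a point exists because $\min_{\alpha_i}h\le r$.

Any two of $v_1,v_2,v_3$ are joined inside $\{h\ge r\}$ by a part of the perimeter made of at most four geodesic segments. All three have height $r$, so (i) and Lemma~\ref{lem:image} give $\dist(v_i,v_j)\le 2A+8D$. As $u$ lies between $v_1$ and $v_2$ on a geodesic,
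\[
\dist(u,\alpha_3)\le \dist(u,v_1)+\dist(v_1,v_3)\le\dist(v_2,v_1)+\dist(v_1,v_3)\le 4A+16D. \qedhere
\]
\end{proof}

In the applications, (ii) is checked infinitesimally.

\begin{corollary}\label{cor:inf}
Let $\dist$ be the integrated distance of a strongly integrable pseudo-metric on $\Omega$, and let $h:\Omega\to\Rb$ be Lipschitz with compact sublevel sets. Assume that there are maps $\pi_r:\{h\ge r\}\to\Omega$, $r\in\Rb$, satisfying \textup{(i)} and
\begin{enumerate}
\item[(ii$'$)] if $\gamma$ is an absolutely continuous curve in $\{h\ge r\}$, then $\pi_r\circ\gamma$ is absolutely continuous and $\norm{(\pi_r\circ\gamma)'}\le Ae^{-\lambda(h\circ\gamma-r)}\norm{\gamma'}$ almost everywhere.
\end{enumerate}
Then $(\Omega,\dist)$ is Gromov hyperbolic.
\end{corollary}

\begin{proof}
Bounded sets lie in sublevel sets of $h$, so $\dist$ is proper and hence geodesic. Let $h$ be $\Lambda$-Lipschitz, and let $z,w\in\{h\ge r\}$ satisfy $\dist(z,w)\le1$. Join them by a curve with $L(\gamma)\le2$; on it $h\ge h(z)-2\Lambda$. If $h(z)-r\ge2\Lambda$, then (ii$'$) gives $\dist(\pi_rz,\pi_rw)\le 2Ae^{-\lambda(h(z)-r-2\Lambda)}$. Otherwise (i) gives $\dist(\pi_rz,\pi_rw)\le A(5\Lambda+2)+1$. Thus (ii) holds once $A$ is increased to $(A(5\Lambda+2)+1)e^{2\lambda\Lambda}$.
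\end{proof}

\section{Expanding metrics on collars}\label{sec:collar}

We now deduce Theorem~\ref{thm:main}, in the generality of \cite[Theorem 3.1]{WZ}. Let $\Omega$ be a connected manifold with a strongly integrable pseudo-metric, and let $M$ be a compact manifold. A \emph{collar} is a locally biLipschitz homeomorphism $\Phi$ from $M\times(0,1]$ onto a subset of $\Omega$ with relatively compact complement, such that $U=\Phi(M\times(0,1))$ is open.

Given an absolutely continuous curve $u\mapsto(p(u),t(u))$ in $M\times(0,1]$, write
$$
\gamma=\Phi(p,t),\qquad Y(u)=\frac{d}{d\tau}\Big|_{\tau=u}\Phi(p(u),t(\tau)),\qquad X_s(u)=\frac{d}{d\tau}\Big|_{\tau=u}\Phi(p(\tau),s).
$$

\begin{theorem}\label{thm:collar}
Let $\Phi$ be a collar and $C_1,C_2,C_3,\lambda>0$. Assume that for each such curve and each $s\in(0,1]$, the following hold for almost every $u$:
\begin{enumerate}[label=(\alph*)]
\item $C_1^{-1}\abs{t'(u)}/t(u)\le\norm{Y(u)}\le C_1\abs{t'(u)}/t(u)$,
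\item $\norm{X_{t(u)}(u)}+\norm{Y(u)}\le C_2\norm{\gamma'(u)}$,
\item $\norm{X_{t(u)}(u)}\ge C_3(s/t(u))^\lambda\norm{X_s(u)}$ if $t(u)\le s$.
\end{enumerate}
Then $(\Omega,\dist)$ is Gromov hyperbolic.
\end{theorem}

By homogeneity of $\norm{\cdot}$, Theorem~\ref{thm:main} is the case where $\Phi$ is the identity.

\begin{proof}
Put $h(\Phi(p,t))=-\log t$ on $U$ and $h=0$ elsewhere. We claim that
$$
h(\gamma(0))-h(\gamma(1))\le C_1C_2L(\gamma)
$$
for every absolutely continuous $\gamma:[0,1]\to\Omega$. We may assume $\gamma(0)\in U$. While $\gamma$ stays in $U$, (a) and (b) give $\abs{(h\circ\gamma)'}\le C_1C_2\norm{\gamma'}$, which proves the claim if $\gamma$ never leaves. If it first leaves at time $c$, the same bound keeps $\gamma([0,c))$ in a compact set $\Phi(M\times[\epsilon,1])$, on which $h$ is continuous. So $h(\gamma(u))\to h(\gamma(c))=0$ as $u\nearrow c$, and the claim again follows.

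Thus $h$ is Lipschitz. Each sublevel set is closed and is covered by some $\Phi(M\times[\epsilon,1])$ and the complement of the collar, so it is compact.

For $r\le0$, let $\pi_r$ be constant with value in $\{h=0\}$. Then (ii$'$) is trivial, and (a) gives $\dist(z,\pi_rz)\le C_1h(z)+\diam\{h=0\}$, hence (i). For $r>0$, put $s=e^{-r}$ and
$$
\pi_r\Phi(p,t)=\Phi(p,s).
$$
Then (a) gives $\dist(z,\pi_rz)\le C_1(h(z)-r)$, while (c) and (b) give
$$
\norm{(\pi_r\circ\gamma)'}=\norm{X_s}\le \frac{C_2}{C_3}\Big(\frac ts\Big)^\lambda\norm{\gamma'}=\frac{C_2}{C_3}e^{-\lambda(h\circ\gamma-r)}\norm{\gamma'}
$$
for curves in $\{h\ge r\}$. Corollary~\ref{cor:inf} applies.
\end{proof}

\begin{remark}
Our statement makes explicit two conventions of \cite[Theorem 3.1]{WZ}. Neither affects Theorem~\ref{thm:main}.

(1) There $M$ is closed and $U$ is not assumed open. If $\dim\Omega=\dim M+1$, openness follows from invariance of domain. If $\dim\Omega$ is larger, the image of $\Phi$ has dense complement, so $\Omega$ is compact and there is nothing to prove.

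(2) There (a) is displayed for constant $p$ and (c) for constant $t$, but both are applied along general curves, as above (see \cite[Lemmas 3.4 and 3.6]{WZ}). The two forms differ only in their exceptional null sets, which cannot be allowed to depend freely on the frozen variable. Indeed, multiply the metric $\abs{v}/t$ on $\mathbb S^1\times(0,1]$ by $t$ at the points $(e^{it},t)$. The frozen conditions still hold almost everywhere, but this spiral has finite length, so the distance is not proper.
\end{remark}

\section{Distance estimates on convex domains}\label{sec:estimates}

From here on $\Omega\subset\Kb^n$ is a bounded convex domain, and we abbreviate $\qf=\qf^{(k)}$ and $\dist=\dist^{(k)}$. A closed $k$-dimensional ball in $\Omega$ remains in $\Omega$ after a small motion, so $\qf$ is upper semicontinuous. It is also locally comparable to $\abs{\cdot}$, and so it is a strongly integrable pseudo-metric.

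Translate so that $p=0$; then $x_t=(1-t)x$. Choose Euclidean balls $B(0,a)\subset\Omega\subset B(0,b)$ and put $A=b/a$. By convexity $B(x_t,at)\subset\Omega$, so
\begin{equation}\label{eq:rho}
at\le\rho(x_t,V)\le2b.
\end{equation}
A \emph{support functional} at $y\in\partial\Omega$ is a real linear $\ell:\Kb^n\to\Rb$ with $\ell(y)=1$ and $\ell<1$ on $\Omega$. The supremum of all support functionals is the Minkowski gauge $\mu$ of $\Omega$. Our height function is
$$
h=-\log(1-\mu),\qquad\text{so that}\quad h(x_t)=-\log t.
$$
Its sublevel sets are compact. The following estimates correspond to \cite[Propositions 7.1 and 7.3]{WZ}.

\begin{lemma}\label{lem:dist}
The function $h$ is $1$-Lipschitz for $\dist$, as is $\log(1-\ell)$ for every support functional $\ell$. Moreover, for $0<s\le t\le1$,
$$
\log(t/s)\le\dist(x_s,x_t)\le A\log(t/s).
$$
\end{lemma}

\begin{proof}
If $\ell(v)\ne0$, then $z+\frac{1-\ell(z)}{\ell(v)}v\notin\Omega$. Hence
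\begin{equation}\label{eq:lower}
\qf(z;v)\ge\frac{\abs{\ell(v)}}{1-\ell(z)}.
\end{equation}
So each $-\log(1-\ell)$ is $1$-Lipschitz, and so is their supremum $h$. This gives the lower bound on $\dist(x_s,x_t)$. For the upper bound, integrate $\qf(x_t;x)\le A/t$, which follows from~\eqref{eq:rho}.
\end{proof}

For given $x$ and $V$ it is convenient to use
$$
g(t)=\frac{\rho(x_t,V)}{1-t}\qquad(0<t<1).
$$
This function is nondecreasing, because for $s\le t$ multiplication by $\frac{1-t}{1-s}$ maps $\Omega$ into itself and $x_s$ to $x_t$.

\begin{observation}\label{obs:small}
Condition~\eqref{eq:E} holds if, for some $t_0\in(0,1/2]$, we have $g(s)\lesssim(s/t)^\lambda g(t)$ for all $x$, $V$ and $0<s\le t\le t_0$. Indeed, for $t\in(0,1]$ the number $\hat t=\min\{t,t_0\}$ satisfies $\hat t\asymp t$ and, by~\eqref{eq:rho}, $g(\hat t)\asymp\rho(x_t,V)$.
\end{observation}

\section{Expansion implies Gromov hyperbolicity}\label{sec:suff}

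This direction of Theorem~\ref{thm:convex} is Corollary~\ref{cor:inf} applied to homotheties.

\begin{theorem}\label{thm:suff}
If~\eqref{eq:E} holds, then $(\Omega,\dist)$ is Gromov hyperbolic.
\end{theorem}

\begin{proof}
For $r\le0$ put $\pi_r=0$. Then (ii$'$) is trivial and $\dist(z,0)\le Ah(z)$ gives (i). For $r>0$ put $\tau=e^{-r}$ and $\pi_rz=(1-\tau)z$. A point of $\{h\ge r\}$ has the form $z=x_s$ with $s\le\tau$, and $\pi_rz=x_t$ where $t=s+\tau-s\tau\in[\tau,2\tau]$. By Lemma~\ref{lem:dist},
$$
\dist(z,\pi_rz)\le A\log(2\tau/s)\le A(h(z)-r+1),
$$
which is (i). Taking the supremum in~\eqref{eq:E} over all $V$ containing $v$ gives
$$
\qf(\pi_rz;(1-\tau)v)\le\qf(x_t;v)\le C(s/t)^\lambda\qf(x_s;v)\le Ce^{-\lambda(h(z)-r)}\qf(z;v),
$$
which is (ii$'$).
\end{proof}

The next proposition is not needed elsewhere. It recovers the refinement \cite[Theorem 6.1]{WZ}.

\begin{proposition}
If~\eqref{eq:E} holds whenever $(x+V)\cap\Omega=\emptyset$, then it holds for all $V$, with another constant and with exponent $\min\{\lambda,1\}$.
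\end{proposition}

\begin{proof}
The function $N_t=\qf^{(1)}(x_t;\cdot)$ is a norm, since it is the gauge of the convex balanced set $\{v: x_t+\zeta v\in\Omega\text{ for }\abs{\zeta}\le1\}$. Its maximum on the unit sphere of $V$ is $\nu_t(V):=1/\rho(x_t,V)$. Choose a $\Kb$-linear functional $f$ whose real part is a support functional at $x$, and put $Pv=v-\frac{f(v)}{f(x)}x$. Then $\abs{v-Pv}\le b\abs{f(v)}$. By~\eqref{eq:lower} and~\eqref{eq:rho} with $k=1$, we have $\abs{f(v)}/t\le N_t(v)\le\abs{v}/(at)$. The triangle inequality now gives
$$
N_t(v)\asymp N_t(Pv)+\abs{f(v)}/t.
$$
Let $\eta$ be the operator norm of $f|_V$. If $\eta\ge1/(2b)$, then $\nu_t(V)\asymp1/t$. Otherwise $P$ is $2$-biLipschitz on $V$, so $\nu_t(V)\asymp\nu_t(PV)+\eta/t$; here $PV\subset\ker f$, so $x+PV$ misses $\Omega$. In both cases $\nu_t(V)\lesssim(s/t)^{\min\{\lambda,1\}}\nu_s(V)$.
\end{proof}

\section{Gromov hyperbolicity implies expansion}\label{sec:nec}

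We turn to the other direction of Theorem~\ref{thm:convex}. As in \cite[Section 8]{WZ}, which builds on~\cite{Z16,Z22}, we use a point near the rim of a $k$-dimensional ball to obtain a definite contraction, and then iterate.

\begin{theorem}\label{thm:nec}
If geodesic triangles in $(\Omega,\dist)$ are $\delta$-slim, then~\eqref{eq:E} holds with $C,\lambda$ depending only on $a$, $b$ and $\delta$.
\end{theorem}

\begin{remark}
The constants are thus uniform when $p$ ranges over a compact subset of $\Omega$. This is the version for quasi-normal vectors in \cite[Theorem 8.1]{WZ}.
\end{remark}

\begin{proof}
By Lemma~\ref{lem:dist}, $\dist$ is proper and geodesic, and Euclidean segments starting at $0$ are $A$-biLipschitz paths when parametrized by $h$. The Morse lemma gives $H=H(A,\delta)$ such that every triangle formed by two such segments and a geodesic is $H$-slim. Put
$$
D=H+A(H+1),\qquad \theta=1-e^{-D-1},\qquad K=2e^{D+1+H}.
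$$
Fix $x$, $V$ and $s$ with $t:=Ks<1$. Choose a unit vector $u\in V$ such that $y=x_t+\rho(x_t,V)u$ lies on $\partial\Omega$, and set
$$
z=x_s,\qquad w=z+\theta\rho(z,V)u,\qquad \kappa=\frac{1-t}{1-s}.
$$
Note that $\kappa z=x_t$. For $0\le\sigma<1$ we have $\rho(z+\sigma\rho(z,V)u,V)\ge(1-\sigma)\rho(z,V)$, so
$$
\dist(z,w)\le\int_0^\theta\frac{d\sigma}{1-\sigma}=D+1.
$$

\medskip
\noindent\textbf{Claim:} $\dist(\kappa z,\kappa w)\le D$.
\medskip

Since $\dist(\kappa z,z)\ge\log K>D+1+H$, the point $\kappa z$ is farther than $H$ from a geodesic joining $z$ to $w$. It is therefore within $H$ of a point $w'$ on the Euclidean segment from $0$ to $w$, and $\abs{h(w')-h(\kappa z)}\le H$.

As $h$ is $1$-Lipschitz, both $1-\mu(z)$ and $1-\mu(w)$ lie in $(0,e^{D+1}s]\subset(0,t/2]$. Hence $\abs{\mu(\kappa w)-\mu(\kappa z)}\le t/2$. Since $1-\mu(\kappa z)=t$, we get $\abs{h(\kappa w)-h(\kappa z)}\le1$. The points $w'$ and $\kappa w$ lie on one radius, so $\dist(w',\kappa w)\le A(H+1)$ by Lemma~\ref{lem:dist}. This proves the claim.

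\medskip
Let $\ell$ be a support functional at $y$. Along the real line through $y$ and $\kappa z$, which contains $\kappa w$, the function $1-\ell$ is affine and vanishes at $y$. So the claim and Lemma~\ref{lem:dist} give
$$
e^{-D}\le\frac{1-\ell(\kappa w)}{1-\ell(\kappa z)}=1-\frac{\kappa\theta\rho(x_s,V)}{\rho(x_t,V)}=1-\theta\frac{g(s)}{g(t)}.
$$
Thus $g(s)\le c\,g(Ks)$ whenever $Ks<1$, where $c=(1-e^{-D})/\theta<1$.

Finally, let $0<s\le t\le1/2$ be arbitrary and $j=\lfloor\log_K(t/s)\rfloor$. Since $g$ is nondecreasing,
$$
g(s)\le c^jg(K^js)\le c^{-1}(s/t)^\lambda g(t),\qquad \lambda=\log_K(1/c).
$$
Observation~\ref{obs:small} completes the proof.
\end{proof}

\section{The smooth case}\label{sec:smooth}

It remains to prove Theorem~\ref{thm:smooth}. Assume that $\partial\Omega$ is $C^\infty$. Radii are transverse to $\partial\Omega$, so $\mu$ is smooth away from $0$ and $\mu-1$ is a defining function near $\partial\Omega$. The \emph{order of contact} of $x+V$ with $\partial\Omega$ at $x$ is the order of vanishing at $0$ of
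$$
F(v)=\mu(x+v)-1,\qquad v\in V.
$$
By Theorem~\ref{thm:convex} we must show that these orders are bounded if and only if~\eqref{eq:E} holds.

Let $\phi(R)$ be the maximum of $F$ on $\{v\in V:\abs{v}\le R\}$. Convexity gives $-F(v)\le F(-v)$, so $\phi(R)$ is also the maximum of $\abs{F}$ there. The maximum of $\mu(x_t+v)$ over $v\in V$ with $\abs{v}\le\rho(x_t,V)$ is $1$. Dividing by $1-t$, we obtain
\begin{equation}\label{eq:inverse}
\phi(g(t))=\frac{t}{1-t}.
\end{equation}

\subsection{Expansion implies bounded contact}
Taking $t=1$ in~\eqref{eq:E} gives $g(s)=O(s^\lambda)$ as $s\to0$. If $F$ vanishes to order at least $m$, then $s\le\phi(g(s))=O(s^{m\lambda})$. Hence $m\le1/\lambda$.

\subsection{Bounded contact implies expansion}
Assume that all orders of contact are at most $m$. Following \cite[Section 9]{WZ}, we compare $F$ with its Taylor polynomial of degree $m$. Let $c_j$ be the maximum modulus of the degree $j$ Taylor term on the unit ball of $V$, and put $\psi(R)=\sum_{j=1}^mc_jR^j$. All norms on the real polynomials of degree at most $m$ on $\Kb^k$ are equivalent. After rescaling, this shows that the maximum modulus of the Taylor polynomial on the ball of radius $R$ is $\asymp\psi(R)$.

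The quantity $\psi(1)$ is a positive continuous function of $(x,V)$ on a compact space, so $\psi(R)\gtrsim R^m$ for $R\le1$. The Taylor remainder is uniformly $O(R^{m+1})$. Hence there is $R_0>0$, independent of $x$ and $V$, with $\phi\asymp\psi$ on $(0,R_0]$.

In particular $\phi(R_0)\gtrsim1$, so by~\eqref{eq:inverse} there is a uniform $t_0\in(0,1/2]$ with $g(t_0)\le R_0$. For $s\le t\le t_0$ we have $g(s)\le g(t)\le R_0$, and therefore
$$
\left(\frac{g(s)}{g(t)}\right)^m\le\frac{\psi(g(s))}{\psi(g(t))}\asymp\frac{\phi(g(s))}{\phi(g(t))}\asymp\frac st.
$$
By Observation~\ref{obs:small}, \eqref{eq:E} holds with $\lambda=1/m$. \qed

\end{document}
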